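\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{parskip,amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\sym}{\mathrm{sym}}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[2]{\textbf{Step #1:} \textit{#2}}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\sgn}{sgn}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{open}{Open problem}

\title{Second-order energy asymptotics and the onset of asymmetry
for domain walls in soft ferromagnetic films}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
D\"oring, Ignat and Otto found the leading-order energy of a domain wall of
angle $2\alpha$ at the cross-over from symmetric to asymmetric wall types.
Let $\lambda$ be the rescaled film thickness and $q=\lambda(1-\cos\alpha)$.
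Their reduced model has a non-trivial wall core when $q>2$, while for
$q\le2$ it is minimized by a constant. For all $q\le2$ we compute the next
two terms of the minimal energy and identify the core. This range is optimal:
for $q>2$ a surface layer produces a strictly larger correction.

We also determine where minimizers of the full energy lose their mirror
symmetry. This happens at a universal value $q_c\in(1,2)$, strictly before the
bifurcation of the reduced model. For small anisotropy the minimizing wall is
unique and exactly symmetric if $q<q_c$, there are exactly two minimizing
walls if $q_c<q<2$, and no minimizer is symmetric if $q>q_c$.
\end{abstract}

{\small\textbf{Keywords:} asymptotic expansion, transition layer, symmetry
breaking, micromagnetics.\\
\textbf{MSC:} 49J45, 49S05, 78A30, 35B32}

\section{Introduction}
\subsection{Model}
Let $\Omega=\R\times(-1,1)$, with points $x=(x_1,x_3)$, and
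$\Omega_\pm=\Omega\cap\{\pm x_1\ge0\}$. A bar denotes the average in $x_3$.
For $m\colon\Omega\to\mathbb S^2$ we put $m'=(m_1,m_3)$. Walls of angle
$2\alpha$ are the elements of
\[
X^\alpha=\bigl\{m\in\dot H^1(\Omega,\mathbb S^2)\;:\;
m-(\cos\alpha,\pm\sin\alpha,0)\in L^2(\Omega_\pm)\bigr\}.
\]
Fix $\alpha\in(0,\frac\pi2]$ and $\lambda>0$. For $\eta\in(0,1)$ set
\[
L=\ln\tfrac1\eta,\qquad \kappa=\lambda L,\qquad \eps=\eta/\kappa,\qquad
q=\lambda(1-\cos\alpha).
\]
The energy of a wall is
\[
E_\eta(m)=\int_\Omega|\nabla m|^2+\kappa\int_{\R^2}|h(m)|^2
+\eta\int_\Omega (m_1-\cos\alpha)^2+m_3^2 .
\]
For $w\in L^2(\Omega,\R^2)$, the field $-h(w)$ is the orthogonal projection of
$w\mathbf 1_\Omega$ onto the curl-free fields in $L^2(\R^2,\R^2)$. The stray
field of $m$ is $h(m):=h(m'-(\cos\alpha,0))$.

The problem is invariant under translations in $x_1$ and under
\[
\mathcal Sm(x)=(m_1,m_2,-m_3)(x_1,-x_3),\qquad
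\mathcal Pm(x)=(m_1,-m_2,m_3)(-x).
\]
We call $m$ \emph{symmetric} if $\mathcal Sm=m$.

Let $X_0$ consist of all $m$ that lie in $X^\theta$ for some
$\theta=\theta_m\in[0,\pi]$ and satisfy $\nabla\cdot m'=0$ in $\Omega$ and
$m_3=0$ on $\partial\Omega$. D\"oring, Ignat and Otto \cite{DIO} proved that
$E_\eta$ $\Gamma$-converges to
\[
E_0(m)=\int_\Omega|\nabla m|^2+2\pi\lambda(\cos\theta_m-\cos\alpha)^2,
\qquad m\in X_0 .
\]
They showed that both functionals have minimizers and that
\begin{equation}\label{first}
\min_{X^\alpha}E_\eta=\min_{X_0}E_0+o(1)\quad\text{as }\eta\downarrow0 .
\end{equation}
Up to translations and subsequences, minimizers of $E_\eta$ converge to
minimizers of $E_0$ \cite[Theorem 3, Corollary 1]{DIO}. D\"oring and Ignat
\cite{DI} then expanded the core energy to fourth order in the angle. We only
need the first term:
\begin{equation}\label{DI}
\min_{X_0\cap X^\theta}\int_\Omega|\nabla m|^2=4\pi\theta^2+o(\theta^2)
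\quad\text{as }\theta\downarrow0 .
\end{equation}
It shows that the constant $\mathbf e_1$ becomes unstable for $E_0$ at $q=2$.
In \cite{DIO,DI} this is interpreted as the transition from symmetric to
asymmetric walls.

However, \eqref{first} has no rate, and a constant limit says nothing about
the shape or the symmetry of the core of a minimizer. We address both points.

\subsection{Results}
We write $t=x_1$, and a dot for $\frac d{dt}$. The second-order term is given
by a convex problem for Schr\"odinger potentials. Let $\M_q$ be the set of
even $\mu\in L^2(\R)$ with $\mu\ge0$, $\int\mu=\pi q$ and
\begin{align}
\int\mu\zeta^2&\le\int\dot\zeta^2
 &&\text{for all }\zeta\in\dot H^1(\R)\text{ with }\zeta(0)=0,\label{a}\\
\int\mu\zeta^2&\le\int\dot\zeta^2+\tfrac{\pi^2}4\zeta^2
 &&\text{for all }\zeta\in H^1(\R).\label{b}
\end{align}
Dropping \eqref{b} defines the larger set $\M_q^\sym$. With Euler's constant
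$\gamma$, put
\begin{gather*}
I(\mu)=\int\mu^2-\frac1\pi\iint\bigl(\ln|t-s|+\gamma\bigr)\mu(t)\mu(s)\,ds\,dt,
\qquad W(q)=\inf_{\M_q}I,\\
U_\mu=\tfrac2\pi\ln|\cdot|*\mu-2\mu .
\end{gather*}

\begin{prop}[Core profiles]\label{p:core}
\textup{(i)} For $0<q<2$, $I$ has a unique minimizer $\mu_q$ on $\M_q$. There
is a unique smooth pair $(f_q,g_q)\in\dot H^1\times H^1$, with $f_q$ odd and
positive on $(0,\infty)$ and $g_q\ge0$ even, such that $f_q^2+g_q^2-U_{\mu_q}$
is constant and
\begin{equation}\label{ode}
-\ddot f_q=\mu_qf_q,\qquad -\ddot g_q+\tfrac{\pi^2}4g_q=\mu_qg_q .
\end{equation}
\textup{(ii)} For every $q>0$ the same holds on $\M_q^\sym$, with $g\equiv0$.
We denote this minimizer by $\mu_q^\sym$.

\textup{(iii)} The only element of $\M_2$ is
$\mu_2=\frac{\pi^2}2\sech^2\frac{\pi t}2$, and
$W(2)=\frac23\pi^3+4\pi(1-\ln2)$. The functions $f_2:=\tanh\frac{\pi t}2$ and
$g_2:=\sech\frac{\pi t}2$ solve \eqref{ode}.
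\end{prop}

\begin{prop}[Critical value]\label{p:crit}
Let $-\omega(q)^2$, $\omega(q)>0$, be the lowest eigenvalue of
$-\partial_t^2-\mu_q^\sym$. Then $\omega$ is continuous and strictly
increasing, and it equals $\frac\pi2$ at a point $q_c\in(1,2)$. We have
$g_q\equiv0$ for $q\le q_c$, and $g_q>0$ for $q_c<q\le2$.
\end{prop}

We measure the energy relative to
\[
e_\eta=2\pi\lambda(1-\cos\alpha)^2\Bigl(1-\frac{\ln\kappa}{L}\Bigr).
\]

\begin{thm}[Lower bound]\label{t:low}
If $q\le2$, every family $m_\eta\in X^\alpha$ satisfies
\[
\liminf_{\eta\downarrow0}\kappa\bigl(E_\eta(m_\eta)-e_\eta\bigr)\ge-2W(q).
\]
\end{thm}

For $m\in X_0$ let $B(m)=\int_{\partial\Omega}|\partial_1m_1|^2$, with the
value $+\infty$ if the trace of $m_1$ is not in $\dot H^1$.

\begin{thm}[Upper bounds]\label{t:up}
\textup{(i)} If $q\le2$, there are $m_\eta\in X^\alpha$ with
\[
\limsup_{\eta\downarrow0}\kappa\bigl(E_\eta(m_\eta)-e_\eta\bigr)\le-2W(q).
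\]
\textup{(ii)} Let $q$ be arbitrary and $m\in X_0$ with $\theta_m\in(0,\pi)$.
Then $B(m)>0$, and there are $m_\eta\in X^\alpha$ with
\[
\limsup_{\eta\downarrow0}\sqrt\kappa\bigl(E_\eta(m_\eta)-E_0(m)\bigr)\le-B(m).
\]
\end{thm}

These bounds sharpen \eqref{first} as follows.

\begin{cor}\label{c:exp}
If $q\le2$, then $\min E_0=2\pi\lambda(1-\cos\alpha)^2$ and
\begin{equation}\label{exp}
\min_{X^\alpha}E_\eta=\min_{X_0}E_0-\frac{2\pi q^2\ln\kappa+2W(q)}{\kappa}
+o\Bigl(\frac1\kappa\Bigr),\qquad \kappa=\lambda\ln\tfrac1\eta .
\end{equation}
If $q>2$, no expansion of this form holds: there is $c>0$ such that
$\min E_\eta\le\min E_0-c\,\kappa^{-1/2}$ for all small $\eta$.
\end{cor}

We call $m$ \emph{centred} if $\bar m_2(0)=0$ and $\bar m_1(0)>0$. We will see
that for $q\le2$ and small $\eta$ every minimizer can be centred by a
translation. For $\alpha=\frac\pi2$ one may also need the invariance
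$m'\mapsto-m'$. Put
\[
Y(x_3)=\sqrt2\sin\tfrac{\pi x_3}2,\qquad
F_q^\pm(x)=f_q(x_1)\pm g_q(x_1)Y(x_3).
\]

\begin{prop}[Compactness]\label{p:comp}
Let $q\le2$, and let $m_\eta\in X^\alpha$ be centred with
$E_\eta(m_\eta)\le\min E_\eta+o(1/\kappa)$. Along a subsequence and for one
choice of sign,
\[
m_{2,\eta}/a_\eta\to F_q^\pm\quad\text{strongly in }\dot H^1(\Omega)
\text{ and in }L^2_{\rm loc}(\overline\Omega).
\]
Here $a_\eta=\kappa^{-1/2}$ if $q<2$, while $\kappa^{-1/2}\ll a_\eta\ll1$ if
$q=2$.
\end{prop}

The last result is about exact properties of minimizers at positive $\eta$.

\begin{thm}[Symmetry breaking]\label{t:sym}
Let $\alpha\in(0,\frac\pi2]$ and $\lambda>0$ with $q\neq q_c$. For all
sufficiently small $\eta$ the following holds.
\begin{itemize}
\item[(i)] If $q<q_c$, then $E_\eta$ has exactly one centred minimizer. It is
invariant under $\mathcal S$ and $\mathcal P$.
\item[(ii)] If $q_c<q<2$, then $E_\eta$ has exactly two centred minimizers.
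They are exchanged by $\mathcal S$, and each is invariant under $\mathcal P$.
\item[(iii)] If $q>q_c$, then no minimizer of $E_\eta$ is symmetric.
\end{itemize}
\end{thm}

\subsection{Outlook}
\textbf{Bifurcation.} By Theorem~\ref{t:sym}, the limiting critical angle of
the full model is
\[
\alpha_c=\arccos\bigl(1-q_c/\lambda\bigr)\qquad(\lambda>q_c).
\]
For $\lambda\ge2$ it is strictly smaller than the angle $\arccos(1-2/\lambda)$
predicted in \cite{DIO,DI}. For $q_c<\lambda\le2$, asymmetric minimizers occur
although the reduced model shows none at any angle. This is consistent with
the theorems of those papers. For $q_c<q<2$ the asymmetric part of $m_2$ has
size $\kappa^{-1/2}$ and disappears in the $\Gamma$-limit. Inside the core,
however, it has the same order as the symmetric part. We do not decide whether
minimizers are exactly symmetric at the single value $q=q_c$.

\textbf{Cores of finite angle.} For $q>2$ we prove only an upper bound on the
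second-order term.

\begin{open}
For $q>2$, does $\sqrt\kappa\,(\min E_0-\min E_\eta)$ converge to the supremum
of $B$ over the minimizers of $E_0$, and is this supremum finite?
\end{open}

\subsection{Structure of the paper}
Section~\ref{s:phys} gives context and credits. Section~\ref{s:core} solves
the core problem. The energy bounds are proved in Section~\ref{s:bounds}, and
the statements on minimizers in Section~\ref{s:min}. The Appendix contains the
proof of Proposition~\ref{p:crit}.

\section{Physical background}\label{s:phys}
\textbf{Regime.} The number $\kappa$ is the squared ratio of half the film
thickness to the exchange length, and $\eps$ is the quality factor of the
material \cite[Section 2]{DIO}. Otto \cite{O} located the cross-over in the
energy scaling at $\kappa\sim\ln\frac1\eps$. In these variables, symmetry is
lost at $\kappa(1-\cos\alpha)\approx q_c\ln\frac1\eps$. The potential $\mu_q$
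is the rescaled stray field in the core.

\textbf{Symmetric walls.} Most earlier work uses a thin-film model in which
independence of $x_3$ is assumed. In that model, Melcher \cite{M} described
the logarithmic tails, and DeSimone, Kn\"upfer and Otto \cite{DKO} proved
stability under in-plane variations. Chermisi and Muratov \cite{CM} and
Muratov and Yan \cite{MY} obtained uniqueness from a hidden convexity. Ignat
and Moser \cite{IM1,IM2} derived second-order expansions involving a core
energy, which are the closest precedents for \eqref{exp}. The symmetry
$\mathcal S$ cannot be broken in that model.

\textbf{Asymmetric walls.} The profiles $F_2^\pm$ and the multiplier $\mu_2$
were found in \cite{DI}, in the small-angle limit of stray-field free walls.
Our lower bound extends their use of a multiplier to walls with a stray field.
The bound $\int\mu\le2\pi$ behind Proposition~\ref{p:core}(iii) is also a case
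of the reverse Lieb--Thirring inequality \cite{S}.

\textbf{Other tools.} We use the convexity of $\rho\mapsto\int|\nabla\sqrt\rho|^2$
as in \cite{BBL}, the comparison argument of Brezis and Oswald \cite{BO}, and
a regularity theorem of Sharp and Topping \cite{ST}.

\section{The core problem and existence of its minimizers}\label{s:core}
Throughout, $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2$.
Constants $C$ do not depend on $\eta$.

\subsection{The stray-field operator}
Let $|\partial|$ be the Fourier multiplier with symbol $|k|$, and
\[
A=|\partial|-\partial_t^2,\qquad
K=\frac{|\partial|}{1+|\partial|}=1-G*,\qquad
G(t)=\frac1\pi\int_0^\infty\frac{se^{-s}}{s^2+t^2}\,ds .
\]
We have $G\ge C^{-1}(1+t^2)^{-1}$, and $G$ and its derivatives are $O(t^{-2})$
at infinity. Hence $K$ acts on $L^2_w$, where $L^p_w=L^p(\R,\frac{dt}{1+t^2})$.
There it preserves local $C^j$ regularity and satisfies $AK=-\partial_t^2$ in
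the sense of distributions. Define
\[
[\sigma]^2=\frac12\iint G(t-s)\bigl(\sigma(t)-\sigma(s)\bigr)^2\,ds\,dt .
\]
Then $\|K\sigma\|\le\sqrt2\,[\sigma]$. For $\xi\in L^2$ we have
$[\xi]^2=\langle K\xi,\xi\rangle$ and
$|\langle K\sigma,\xi\rangle|\le[\sigma][\xi]$.

Write $\langle\sigma\rangle_\mu=\int\mu\sigma/\int\mu$. Since
$1+(t-s)^2\le2(1+t^2)(1+s^2)$, Jensen's inequality gives
\begin{equation}\label{poinc}
\|\sigma-\langle\sigma\rangle_\mu\|_{L^2_w}\le C_\mu[\sigma]
\qquad\text{if }0\le\mu\le C(1+t^2)^{-1},\ \mu\not\equiv0 .
\end{equation}
Testing \eqref{a} with $\min(t_+,R)$ shows that
\begin{equation}\label{tail}
\int_R^\infty\mu\le\frac1R\qquad\text{for }\mu\in\M_q^\sym,\ R>0 .
\end{equation}

\begin{lem}\label{l:res}
Let $\mu,\tilde\mu\in L^2$ be even and non-negative, with mass $\pi q$ and
with mass $O(1/R)$ outside $[-R,R]$. Let $\Phi=(K+\eps)^{-1}\mu$. As
$\eps\downarrow0$,
\begin{gather*}
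\Phi-q(\ln\tfrac1\eps-\gamma)\to-\tfrac12U_\mu\ \text{in }L^2_w,\qquad
K\Phi\to\mu\ \text{in }L^2,\\
\langle\mu,\Phi\rangle=\pi q^2\ln\tfrac1\eps+I(\mu)+o(1).
\end{gather*}
Moreover $KU_\mu=-2\mu$, $\;U_{\tilde\mu}-U_\mu=-2K^{-1}(\tilde\mu-\mu)\in L^2$,
and
\begin{equation}\label{conv}
I(\tilde\mu)-I(\mu)\ge\|\tilde\mu-\mu\|^2-\int(\tilde\mu-\mu)U_\mu .
\end{equation}
\end{lem}

\begin{proof}
With $\delta=\eps/(1+\eps)$, comparing symbols gives
\begin{equation}\label{res}
\Phi=(1-\delta)\mu+(1-\delta)^2G(\delta\,\cdot)*\mu .
\end{equation}
An integration by parts gives
\[
G(t)+\frac{\ln|t|+\gamma}\pi
=\frac1{2\pi}\int_0^\infty e^{-s}\ln\Bigl(1+\frac{t^2}{s^2}\Bigr)ds .
\]
The right side is $O(\ln(2+|t|))$ and tends to $0$ as $t\to0$. The first and
third limits follow by dominated convergence. The second is clear in Fourier
space, and together with the first it gives $KU_\mu=-2\mu$.

Evenness and the tail bound imply $|\hat\mu(k)-\hat\mu(0)|\le C|k|$. Thus
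$K^{-1}(\tilde\mu-\mu)\in L^2$, and the first limit identifies this function.
Finally, $I(\mu)=-\frac12\int\mu U_\mu-\pi\gamma q^2$ and $K^{-1}\ge1$ give
\eqref{conv}.
\end{proof}

We use the reference pair
\[
\mu_*=\frac q{1+t^2},\qquad
\rho_*=U_{\mu_*}+2q=q\ln(1+t^2)+\frac{2qt^2}{1+t^2},
\]
and we write $D(f,g)=\int\dot f^2+\dot g^2+\frac{\pi^2}4g^2$.

\subsection{Existence of minimizers. Proof of Proposition \ref{p:core}}
\step{1}{The case $q=2$.}
The pair $(f_2,g_2)$ solves \eqref{ode}, with $g_2>0$ and $f_2\ne0$ away from
$0$. By Jacobi's substitution, $\mu_2$ satisfies \eqref{a} and \eqref{b}, so
$\mu_2\in\M_2$. For any $\mu\in\M_2$,
\[
2\pi=\int\mu(f_2^2+g_2^2)\le D(f_2,g_2)=2\pi .
\]
So $g_2$ is an optimizer in \eqref{b}, and its Euler--Lagrange equation gives
$\mu=\mu_2$. We have $\int\mu_2^2=\frac23\pi^3$ and
$\int\mu_2e^{-ikt}dt=2\pi k/\sinh k$. Lemma~\ref{l:res} and \eqref{res} give
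\[
W(2)=\tfrac23\pi^3+4\pi\lim_{\delta\downarrow0}
\Bigl(\int_\delta^\infty\frac{k\,dk}{\sinh^2k}+\ln\delta\Bigr)
=\tfrac23\pi^3+4\pi(1-\ln2).
\]

\step{2}{A variational problem for $(f,g)$.}
Write $\rho=f^2+g^2$ and $\sigma=\rho-\rho_*$. We minimize
\[
J(f,g)=D(f,g)-\int\mu_*\rho+\tfrac14[\sigma]^2
\]
over $f\in\dot H^1$ and $g\in H^1$ with $f(0)=0$ and $[\sigma]<\infty$. In
case (ii) we impose $g=0$. The pair $(\sqrt{\rho_*},0)$ is admissible.

In case (i), fix $\vartheta\in(\frac q2,1)$. From $D\ge\int\mu_2\rho$ and
\eqref{poinc},
\[
J\ge(1-\vartheta)D+\pi(2\vartheta-q)\langle\sigma\rangle_{\mu_*}
+\tfrac14[\sigma]^2-C(1+[\sigma]).
\]
Also $\langle\sigma\rangle_{\mu_*}\ge-C$, because $\rho\ge0$. In case (ii) we
argue in the same way with $n^2\mu_2(n\,\cdot)\in\M^\sym_{2n}$, $n>q$. Hence
$D$, $[\sigma]$ and $\|\rho\|_{L^2_w}$ are bounded along a minimizing
sequence. A subsequence converges locally uniformly, the term $\int\mu_*\rho$
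converges, and the other terms are lower semicontinuous. So a minimizer
exists.

Since $J$ is convex in $(f^2,g^2)$, we may replace $f^2$ and $g^2$ by their
even parts. We then take $g\ge0$, and $f$ odd with $f\ge0$ on $(0,\infty)$.
We have $f\not\equiv0$, because $[g^2]<\infty=[\rho_*]$. Put
\[
\mu=-\tfrac12K\rho=\mu_*-\tfrac12K\sigma\in L^2\cap C^0 .
\]
The Euler--Lagrange equations are \eqref{ode} with this $\mu$. The first one
holds across $0$ because $f$ is odd. By bootstrapping, $f,g,\mu$ are smooth.
Uniqueness for linear ODEs gives $\dot f(0)>0$, $f>0$ on $(0,\infty)$, and
either $g>0$ or $g\equiv0$.

\step{3}{The potential $\mu$ is admissible.}
Let $p=\dot f^2+\dot g^2+\frac{\pi^2}4g^2$. From $A\mu=\frac12\ddot\rho$ and
\eqref{ode} we obtain
\begin{equation}\label{key}
A\mu+\rho\mu=p\ge0 .
\end{equation}
Thus $A\mu\ge0$ on $\{\mu<0\}$. By Kato's inequality,
$\mu_-=\max(-\mu,0)\in L^2$ satisfies $A\mu_-\le0$ in distributions. Every
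mollification $z\ge0$ of $\mu_-$ then has $\langle Az,z\rangle\le0$, so $z=0$.
Hence $\mu\ge0$.

For $\zeta\in C_c^\infty(\R\setminus\{0\})$, replace $f$ by
$\sqrt{f^2+s\zeta^2}$. This increases $D$ by at most $s\int\dot\zeta^2$, and
it changes the rest of $J$ by $-s\int\mu\zeta^2+O(s^2)$. Letting
$s\downarrow0$ gives \eqref{a} for such $\zeta$. Density and Fatou's lemma
give it in general. In case (i), varying $g$ gives \eqref{b} in the same way.

In particular $\mu$ obeys the bound in \eqref{tail}, so $K\sigma\in L^1$.
Logarithmic cut-off functions $\xi_j\uparrow1$ satisfy $[\xi_j]\to0$.
Therefore $\int K\sigma=0$, that is, $\int\mu=\pi q$.

\step{4}{Decay.}
Since $K(\rho-U_\mu)=0$, the even function $\rho-U_\mu$ is affine, hence
constant. By Lemma~\ref{l:res},
\begin{equation}\label{split}
\rho=\rho_*+c_*+\sigma_0,\qquad c_*\in\R,\qquad
\sigma_0=-2K^{-1}(\mu-\mu_*)\in L^2 .
\end{equation}
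On $(0,\infty)$ the function $f$ is positive and concave, so
$0\le\dot f\le f/t$. Moreover $f^2(t)\le\int_t^{t+1}\rho\le C\ln(2+t)$. Hence
$\dot\rho\in L^2$, and $\sigma_0,\mu\in H^1$. In particular $\mu\to0$ at
infinity, so $g,\dot g,\ddot g$ decay exponentially. Consequently
\begin{equation}\label{asy}
f^2=2q\ln|t|+O(1)\ \text{ as }|t|\to\infty,\qquad D(f,g)=\int\mu\rho .
\end{equation}
The second identity follows from \eqref{ode}, since $f\dot f\to0$ at infinity.
By \eqref{tail} we have $\rho\mu\in L^2$, so \eqref{key} gives $\mu\in H^2$.

Next we show that
\begin{equation}\label{decay}
\mu\le C(1+t^2)^{-1}.
\end{equation}
We have $|A\mu_*|\le C\mu_*$, and $p\le C\rho\mu_*$ for $|t|\ge1$. Choose
first $R$ and then $n$ large. Then $z=n\mu_*-\mu$ is non-negative on $[-R,R]$
and satisfies $(A+\rho)z>0$ outside. Since $z\to0$ at infinity, a negative
value would give a negative minimum, at which $(A+\rho)z<0$. So $z\ge0$.

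\step{5}{Minimality and uniqueness.}
Every admissible $\tilde\mu$ satisfies
$\int\tilde\mu\rho\le D(f,g)=\int\mu\rho$. So \eqref{conv} yields
\begin{equation}\label{strict}
I(\tilde\mu)\ge I(\mu)+\|\tilde\mu-\mu\|^2 ,
\end{equation}
and $\mu$ is the unique minimizer. The first equation in \eqref{ode}
determines $f$ up to a factor, and the growth of $U_\mu$ fixes this factor.
Then $g^2$ is determined up to a constant, which is fixed by its decay. \qed

\section{Proof of the energy expansion}\label{s:bounds}
\subsection{Lower bound. Proof of Theorem \ref{t:low}}
We first split off the stray field of the vertical average.

\begin{lem}\label{l:stray}
For $\phi\in H^1(\R)$ let $w_\phi=(\phi,-x_3\,G*\dot\phi)$. Then
$h(w_\phi)=-(K\phi,0)$ in $\Omega$. Every $w\in L^2(\Omega,\R^2)$ with
$\bar w_1=\phi$ satisfies
\[
\|h(w)\|^2=2[\phi]^2+\|h(w-w_\phi)\|^2 .
\]
\end{lem}

\begin{proof}
Define $u$ through its Fourier transform in $x_1$:
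\[
\hat u(k,x_3)=\frac{|k|\,\hat\phi(k)}{ik(1+|k|)}\,e^{-|k|(|x_3|-1)_+}.
\]
In $\Omega$ we have $\nabla u=(K\phi,0)$, and
$\nabla u-w_\phi=(-G*\phi,\,x_3\,G*\dot\phi)$ is divergence-free. Outside
$\Omega$, $u$ is harmonic, and $\partial_3u=\pm G*\dot\phi$ at $x_3=\pm1$. The
normal components match, so $h(w_\phi)=-\nabla u$. If $\bar w_1=\phi$, then
$\langle h(w_\phi),h(w)\rangle=\int_\Omega\nabla u\cdot w=2[\phi]^2$. This
applies also to $w=w_\phi$, and the identity follows.
\end{proof}

Let $q\le2$ and $(\mu,f,g)=(\mu_q,f_q,g_q)$. For scalar or vector-valued $z$
put
\[
Q(z)=\int_\Omega|\nabla z|^2-\mu(x_1)|z|^2 .
\]

\begin{lem}\label{l:Q}
\textup{(i)} If $z\in\dot H^1(\Omega)$ and $\bar z(0)=0$, then $Q(z)\ge0$. In
the case of equality, $z=a_\pm f+\zeta(x_1)Y$ on $\Omega_\pm$, where
$a_\pm\in\R$ and $\zeta\in H^1(\R)$ solves the second equation in \eqref{ode}.

\textup{(ii)} There is $c_0>0$ such that
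$Q(v)+C\|h(v)\|^2\ge c_0\|v\|_{H^1}^2$ for all $v\in H^1(\Omega,\R^2)$ with
$\bar v_1\equiv0$.
\end{lem}

\begin{proof}
(i) Expand $z$ in the Neumann eigenfunctions $1,Y,\dots$ of $(-1,1)$, whose
eigenvalues are $0,\frac{\pi^2}4,\pi^2,\dots$. Apply \eqref{a} to the first
coefficient and \eqref{b} to the others. In the case of equality only the
first two survive, and they solve the corresponding Euler--Lagrange equations.

(ii) Take $\chi\in C_c^\infty(\R)$ with $\chi(x_3)=x_3$ on $[-1,1]$. Pairing
$v$ with $\nabla(\chi\bar v_3)$ gives
\[
2\|\bar v_3\|^2+\int_\Omega x_3v_1\,\partial_1\bar v_3
\le C\|h(v)\|\,\|\bar v_3\|_{H^1}.
\]
With Poincar\'e's inequality in $x_3$, this yields
\begin{equation}\label{vL2}
\|v\|\le C\bigl(\|\nabla v\|+\|h(v)\|\bigr).
\end{equation}
If (ii) fails, there are $v_n$ with $\|v_n\|_{H^1}=1$, $h(v_n)\to0$,
$\limsup Q(v_n)\le0$ and $v_n\rightharpoonup v$. By \eqref{decay},
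$\int\mu|v_n|^2\to\int\mu|v|^2$. So $Q(v)\le0$. Also $h(v)=0$, that is,
$\nabla\cdot v=0$ and $v_3|_{\partial\Omega}=0$.

The first Dirichlet eigenvalue of $(-1,1)$ is also $\frac{\pi^2}4$. Hence
\eqref{b} forces
\[
v_1=\zeta_1(x_1)\sin\tfrac{\pi x_3}2,\qquad
v_3=\zeta_3(x_1)\cos\tfrac{\pi x_3}2,
\]
where $\zeta_1,\zeta_3\in H^1$ solve the second equation in \eqref{ode}. They
are therefore linearly dependent. But $\nabla\cdot v=0$ means
$\dot\zeta_1=\frac\pi2\zeta_3$, so both vanish. Thus $v=0$ and
$\nabla v_n\to0$, which contradicts \eqref{vL2}.
\end{proof}

We now prove Theorem~\ref{t:low}, keeping the remainder terms for later use.

\step{1}{Decomposition.}
Let $m\in X^\alpha$. After a translation, $\bar m_2(0)=0$. Put
\[
\phi=\bar m_1-\cos\alpha,\quad v=m'-(\bar m_1,0),\quad
h^\perp=h(m)-h(w_\phi),\quad \|\phi\|_\eps^2=\langle(K+\eps)\phi,\phi\rangle .
\]
The constraint $|m|=1$ gives $\overline{m_2^2+|v|^2}=1-\bar m_1^2$. With
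Lemma~\ref{l:stray},
\begin{equation}\label{low1}
E_\eta(m)\ge2\|\dot\phi\|^2+Q(m_2)+Q(v)+\kappa\|h^\perp\|^2
+2\int\mu(1-\bar m_1^2)+2\kappa\|\phi\|_\eps^2 .
\end{equation}

\step{2}{Projection onto the optimal tail.}
Let $\Phi=(K+\eps)^{-1}\mu$ and $c=\langle\bar m_1\rangle_\mu\in[-1,1]$. By
Lemma~\ref{l:res},
\begin{equation}\label{N}
N:=\langle\mu,\Phi\rangle=\pi q^2(L+\ln\kappa)+W(q)+o(1).
\end{equation}
Write $\phi=\beta\Phi+\psi$ with $\beta=\pi q(c-\cos\alpha)/N=O(1/\kappa)$.
Then $\langle\mu,\psi\rangle=0$, so
\[
\kappa\|\phi\|_\eps^2=\pi\tilde\lambda(c-\cos\alpha)^2+\kappa\|\psi\|_\eps^2,
\qquad\tilde\lambda:=\pi q^2\kappa/N .
\]
By Lemma~\ref{l:res} and \eqref{poinc},
\begin{equation}\label{var}
\|\bar m_1-c\|_{L^2_w}+\|K\phi\|\le C\bigl(\kappa^{-1}+[\psi]\bigr).
\end{equation}
With \eqref{decay} this gives
$\int\mu(1-\bar m_1^2)\ge\pi q(1-c^2)-C(\kappa^{-2}+[\psi]^2)$. Since
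$\|G*\dot\phi\|=\|K\phi\|$, we also have $\|h(v)\|\le\|h^\perp\|+\|K\phi\|$.

\step{3}{Conclusion.}
Let $\tilde q=\tilde\lambda(1-\cos\alpha)$. By \eqref{N},
$q-\tilde q=(q+o(1))\frac{\ln L}L>0$. Note the identity
\[
\tilde q(1-c^2)+\tilde\lambda(c-\cos\alpha)^2
=\tilde\lambda(1-\cos\alpha)^2+\tilde\lambda\cos\alpha\,(1-c)^2 .
\]
Insert Step 2 and Lemma~\ref{l:Q}(ii) into \eqref{low1}, and absorb the error
$C(\|h^\perp\|^2+[\psi]^2)$. For small $\eta$, uniformly in $m$,
\begin{equation}\label{low}
\begin{split}
E_\eta(m)\ge{}&2\pi\tilde\lambda(1-\cos\alpha)^2-C\kappa^{-2}\\
&+2\pi\tilde\lambda\cos\alpha\,(1-c)^2+2\pi(q-\tilde q)(1-c^2)\\
&+2\|\dot\phi\|^2+Q(m_2)+c_0\|v\|_{H^1}^2+\tfrac\kappa2\|h^\perp\|^2
+\kappa[\psi]^2 .
\end{split}
\end{equation}
Every term in the last two lines is non-negative. By \eqref{N}, the first line
equals $e_\eta-2W(q)/\kappa+o(1/\kappa)$. \qed

\subsection{Upper bounds. Proof of Theorem \ref{t:up}}
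\textbf{Proof of (i).}

\step{1}{Choice of the core.}
Let $\mu=\mu_q$. For $q<2$ take $(f,g)=(f_q,g_q)$ and $\rho=f^2+g^2$. For
$q=2$ take $\rho=n+U_{\mu_2}$ with a large constant $n$, and
$(f,g)=\sqrt\rho\,(f_2,g_2)$. In both cases \eqref{split} holds with
$\sigma_0\in H^1$, we have $\dot f(0)>0$, the function $g$ decays
exponentially, and $fg,\,g^2\in H^2$. The defect
\[
d_0=D(f,g)-\int\mu\rho
\]
vanishes for $q<2$. For $q=2$ it equals $\int\dot\rho^2/(4\rho)$, which tends
to $0$ as $n\to\infty$. So it suffices to prove the bound with
$-2W(q)+2d_0$ on the right.

\step{2}{The tails.}
Let $\Phi_*=(K+\eps)^{-1}\mu_*$. By \eqref{res} and the semigroup property of
the Poisson kernel,
\[
\Phi_*=(1-\delta)\mu_*+(1-\delta)^2q\int_0^\infty
\frac{(1+s)e^{-\delta s}}{(1+s)^2+t^2}\,ds .
\]
Hence $\Phi_*(0)=q\ln\frac1\eps+O(1)$. Define
\[
a=\frac{2qL-c_*}{2\Phi_*(0)}=1+O\Bigl(\frac{\ln L}L\Bigr),\qquad
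\rho_{*,\eta}=2a\bigl(\Phi_*(0)-\Phi_*\bigr),\qquad
\rho_\eta=\rho_{*,\eta}+c_*+\sigma_0 .
\]
Differentiating under the integral shows that
$\dot\rho_{*,\eta}/\dot\rho_*$ takes values in $(0,a]$ and tends to $1$
uniformly on bounded sets. Put
\[
f_\eta=\sgn(t)\sqrt{\rho_\eta-g^2}=\sgn(t)\sqrt{f^2+\rho_{*,\eta}-\rho_*}\,.
\]
On bounded sets, $\rho_{*,\eta}-\rho_*=o(1)t^2$, with derivative $o(1)|t|$.
Outside a large fixed interval the radicand is at least $1$, since
$\rho_{*,\eta}$ increases in $|t|$. There,
$|\dot f_\eta|\le C(|\dot\rho_*|+|\dot\sigma_0|+|g\dot g|)$. So $f_\eta$ is
well defined for small $\eta$, and dominated convergence gives
\begin{equation}\label{fconv}
\|\dot f_\eta-\dot f\|\to0,\qquad\|(f_\eta-f)g\|\to0,\qquad
\int\mu\rho_\eta\to\int\mu\rho .
\end{equation}

Let $\phi=(2qL-\rho_\eta)/(2\kappa)$, so that
$\kappa\phi=a\Phi_*-\frac12\sigma_0\in H^1$. By \eqref{split},
\[
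\kappa\phi-\Phi=(a-1)\Phi_*+\bigl(K^{-1}-(K+\eps)^{-1}\bigr)(\mu-\mu_*).
\]
Here $\|\Phi_*\|_\eps^2=O(L)$, and the last term tends to $0$ in $L^2$. Thus
$\|\kappa\phi-\Phi\|_\eps\to0$. Expanding this square gives
\begin{equation}\label{tailen}
\kappa^2\|\phi\|_\eps^2=2\kappa\langle\mu,\phi\rangle-N+o(1)
=2\pi q^2L-\int\mu\rho-N+o(1).
\end{equation}

\step{3}{Definition of $m_\eta$.}
Let $F=f+gY$ and $F_\eta=f_\eta+gY$. Then $\overline{F_\eta^2}=\rho_\eta$ and
$F_\eta^2\le2qL+C\le2\kappa+C$. Set
\begin{gather*}
\vartheta=2\arcsin\frac{F_\eta}{2\sqrt\kappa},\qquad
m_3=-x_3\,G*\dot\phi+\frac1{2\kappa}\int_{-1}^{x_3}\partial_1(F^2-\rho)\,dx_3,\\
m_\eta=\Bigl(\sqrt{1-m_3^2}\,\cos\vartheta,\ \sqrt{1-m_3^2}\,\sin\vartheta,\
m_3\Bigr).
\end{gather*}
We have $F^2-\rho=2fgY+g^2(Y^2-1)$, and $G*$ maps $L^2$ to $H^1$. Hence
$\kappa m_3$ is bounded in $H^1\cap L^\infty$. Moreover
$\cos\vartheta=1-F_\eta^2/(2\kappa)$ has vertical average $\cos\alpha+\phi$,
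and $\vartheta$ has the sign of $x_1$ for large $|x_1|$. It follows that
$m_\eta\in X^\alpha$.

\step{4}{Energy estimate.}
We have $\kappa|\nabla\vartheta|^2=|\nabla F_\eta|^2/(1-\frac{F_\eta^2}{4\kappa})$.
The denominator is bounded away from $0$ and tends to $1$ pointwise. So
\eqref{fconv} gives $\kappa\int_\Omega|\nabla m_\eta|^2\le2D(f,g)+o(1)$.

Let $w=(\cos\vartheta-\cos\alpha,m_3)$. Then
\[
2\kappa(w-w_\phi)=\Bigl(\rho-F^2,\int_{-1}^{x_3}\partial_1(F^2-\rho)\,dx_3\Bigr)
-\bigl(2(f_\eta-f)gY,0\bigr).
\]
The first field is divergence-free and tangent to $\partial\Omega$, so it has
no stray field. The second tends to $0$ in $L^2$. By Lemma~\ref{l:stray},
\[
\kappa\|h(w)\|^2+\eta\|w\|^2=2\kappa\|\phi\|_\eps^2+o(1/\kappa).
\]
The field $m_\eta'-(\cos\alpha,0)$ differs from $w$ by $O(\kappa^{-2})$ in
$L^2$, which changes the left side by $O(\kappa^{-3/2})$. With \eqref{tailen}
and \eqref{N} we arrive at
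\[
\kappa E_\eta(m_\eta)\le2d_0+4\pi q^2L-2N+o(1)
=\kappa e_\eta-2W(q)+2d_0+o(1).
\]

\textbf{Proof of (ii).}

\step{1}{Attaching tails.}
The construction in \cite[Section 4.2, Case 1]{DIO} keeps $m$ up to
$|x_1|=a\in[\frac b2,b]$, interpolates over a unit length, and attaches
logarithmic tails ending at $(a+1)/\tau$. There it is used with $\tau=\eta$
and $b=L^{3/2}$. For arbitrary large $b$ and small $\tau$, the estimates in
its Steps 3--5 give $\hat m\in X^\alpha$ with $\hat m=m$ on
$\{|x_1|\le\frac b2\}$ and
\begin{gather*}
\|\nabla\hat m\|^2\le\|\nabla m\|^2+\frac Cb,\qquad
\|\hat m'-(\cos\alpha,0)\|^2\le\frac{Cb}\tau,\\
\|h(\hat m)\|\le\frac C{\sqrt b}
+\frac{\sqrt{2\pi}\,|\cos\theta_m-\cos\alpha|}{\sqrt{\ln(1/\tau)}} .
\end{gather*}
If $\theta_m=\alpha$, one takes $\hat m=m$. We choose $b=L^3$ and
$\tau=\eta L^4$, and obtain $E_\eta(\hat m)\le E_0(m)+C\frac{\ln L}L$. The
field $h(\hat m)$ is harmonic in $\{|x_1|<\frac b2\}\subset\R^2$, so it is
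$O(1/b)$ on bounded sets.

\step{2}{The surface layer.}
Given $\varphi_\pm\in C_c^\infty(\R)$, let
\[
d=\kappa^{-1/2}\sum_\pm\pm\varphi_\pm(x_1)\,e^{-\sqrt\kappa(1\mp x_3)},\qquad
m_\eta=\frac{\hat m+d\,\mathbf e_3}{|\hat m+d\,\mathbf e_3|}.
\]
Both $\kappa\|d\|^2$ and $\|\nabla d\|^2$ equal
$\frac12\kappa^{-1/2}\bigl(\sum_\pm\|\varphi_\pm\|^2+o(1)\bigr)$. Since
$|m_\eta-\hat m|\le(1+o(1))|d|$ and $\|d\|_{L^1}=O(1/\kappa)$,
\[
\kappa\|h(m_\eta)\|^2\le\kappa\|h(\hat m)\|^2+\kappa\|d\|^2+o(\kappa^{-1/2}).
\]
The anisotropy term changes by $O(\eta)$. For the exchange term we use
$|\nabla m_\eta|^2\le(1+C|d|)\,|\nabla(\hat m+d\,\mathbf e_3)|^2$. The
function $\sqrt\kappa\,d$ is bounded and tends to $0$ in $\Omega$. By
dominated convergence,
\[
\|\nabla m_\eta\|^2\le\|\nabla\hat m\|^2+2\int_\Omega\nabla m_3\cdot\nabla d
+\|\nabla d\|^2+o(\kappa^{-1/2}).
\]
Now $\|\partial_1d\|=O(\kappa^{-3/4})$ and $\partial_3m_3=-\partial_1m_1$, so
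\[
\sqrt\kappa\int_\Omega\nabla m_3\cdot\nabla d
=\sqrt\kappa\int_\Omega m_1\,\partial_1\partial_3d+o(1)
\to\sum_\pm\int m_1(\cdot,\pm1)\,\dot\varphi_\pm .
\]
Altogether,
\[
\limsup_{\eta\downarrow0}\sqrt\kappa\bigl(E_\eta(m_\eta)-E_0(m)\bigr)
\le\sum_\pm\int\varphi_\pm^2+2m_1(\cdot,\pm1)\,\dot\varphi_\pm .
\]
The infimum of the right side is $-B(m)$, and a diagonal argument gives the
required family.

\step{3}{Positivity of $B(m)$.}
If $B(m)=0$, then $m_1$ and $m_2^2$ are constant on $\{x_3=1\}$. A two-valued
function in $H^{1/2}_{\rm loc}(\R)$ is constant. This contradicts
$m_2(\cdot,1)\mp\sin\theta_m\in L^2(\R_\pm)$. \qed

\begin{proof}[Proof of Corollary \ref{c:exp}]
For $q\le2$, combine Theorems \ref{t:low} and \ref{t:up}(i) with
\eqref{first}. For $q>2$, \eqref{DI} gives, for small $\theta>0$,
\[
\min_{X_0\cap X^\theta}E_0=E_0(\mathbf e_1)+2\pi(2-q)\theta^2+o(\theta^2)
<E_0(\mathbf e_1)\le E_0(-\mathbf e_1).
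\]
So every minimizer of $E_0$ has $\theta_m\in(0,\pi)$, and
Theorem~\ref{t:up}(ii) applies to it.
\end{proof}

\section{Compactness and uniqueness of minimizers}\label{s:min}
\subsection{Compactness. Proof of Proposition \ref{p:comp}}
We return to $(\mu,f,g)=(\mu_q,f_q,g_q)$ and to the notation of the lower
bound. We often omit the index $\eta$.

\step{1}{The stray field.}
At first assume only the energy bound and $\bar m_2(0)=0$. By \eqref{exp},
each term in the last two lines of \eqref{low} is $o(1/\kappa)$. Hence
$c^2\to1$, and $c\to1$ if $\alpha<\frac\pi2$. By \eqref{var} and
$\|\dot\phi\|\to0$, we have $\bar m_1-c\to0$ locally uniformly. This proves
the claim on centring made in the Introduction.

For centred walls we obtain $c\to1$, hence $\kappa\beta\to1$, and
\begin{equation}\label{rem}
\kappa[\psi]+\kappa\|h^\perp\|+\sqrt\kappa\,\|v\|_{H^1}+Q(F_\eta)\to0,
\qquad F_\eta:=\sqrt\kappa\,m_2 .
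\end{equation}
Lemmas \ref{l:res} and \ref{l:stray} now give
\begin{equation}\label{field}
-\kappa h(m)\to(\mu,0)\quad\text{in }L^2(\Omega).
\end{equation}
The same argument applies around any other zero $z_\eta$ of $\bar m_2$. It
shows that $\|\mu\mp\mu(\cdot-z_\eta)\|\to0$ for suitable signs. Therefore all
zeros of $\bar m_2$ lie in a fixed bounded interval. Outside this interval,
$\bar m_2$ has the sign of $x_1$.

\step{2}{The limit profile.}
By \eqref{rem}, \eqref{poinc} and Lemma~\ref{l:res}, there are constants
$n_\eta$ with
\[
0\le2\kappa(1-\bar m_1)=U_\mu+n_\eta+o(1)\quad\text{in }L^2_w .
\]
They are bounded below, and $n_\eta=o(\kappa)$. Moreover
\[
\overline{F_\eta^2}=\tfrac12(1+\bar m_1)\cdot2\kappa(1-\bar m_1)
-\kappa\overline{|v|^2}.
\]
Along a subsequence, one of the following holds.
\begin{itemize}
\item[(a)] $n_\eta\to n\in\R$. Then $Z_\eta=F_\eta$ satisfies
$\overline{Z_\eta^2}\to U_\mu+n$ in $L^1_w$.
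\item[(b)] $n_\eta\to\infty$. Then $Z_\eta=F_\eta/\sqrt{n_\eta}$ satisfies
$\overline{Z_\eta^2}\to1$ in $L^1_w$.
\end{itemize}
In both cases $Q(Z_\eta)\to0$, so $\nabla Z_\eta$ is bounded in $L^2$. Let $Z$
be a weak limit. Then $\bar Z(0)=0$, and
$\int_\Omega\mu Z_\eta^2\to\int_\Omega\mu Z^2$ by \eqref{decay}. Hence
$Q(Z)\le0$. By Lemma~\ref{l:Q}(i), $Q(Z)=0$, so the convergence is strong, and
\[
Z=a_\pm f+\zeta Y,\qquad\overline{Z^2}=a_\pm^2f^2+\zeta^2
\qquad\text{for }\pm x_1\ge0 .
\]
Step 1 gives $a_\pm\ge0$. If $q<2$, then $f$ is unbounded, which excludes (b).
If $q=2$, then $f$ is bounded, which excludes (a). In the remaining case,
letting $|x_1|\to\infty$ gives $a_\pm=1$ and then $\zeta^2=g^2$. Since $g>0$
or $g\equiv0$, we conclude that $\zeta=\pm g$. \qed

\subsection{Uniqueness and symmetry. Proof of Theorem \ref{t:sym}}
We use the following case of \cite[Theorem 1.1]{ST}. Let
$u\in H^1(B_1,\R^3)$ solve $-\Delta u=\Theta\cdot\nabla u+\tau$ weakly in the
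unit disc, with $\Theta\in L^2(B_1,so(3)\otimes\R^2)$. If $\|\Theta\|$ is
below a universal constant, then
\begin{equation}\label{ST}
\|u\|_{W^{2,3/2}(B_{1/2})}\le C\bigl(\|\tau\|_{L^{3/2}(B_1)}
+\|u\|_{L^1(B_1)}\bigr).
\end{equation}

Let $q<2$ and $q\ne q_c$. Suppose that along a sequence $\eta\downarrow0$
there are centred minimizers $m\ne\tilde m$ with the same limit
$F\in\{F_q^+,F_q^-\}$ in Proposition~\ref{p:comp}. Steps 1--3 show that this
is impossible. Local statements are meant up to $\partial\Omega$.

\step{1}{The Lagrange multiplier.}
The minimizer $m$ solves, with Neumann boundary conditions,
\[
-\Delta m+H=\Lambda m,\qquad
H=-\kappa h(m)+\eta\bigl(m'-(\cos\alpha,0)\bigr),\qquad
\Lambda=|\nabla m|^2+H\cdot m .
\]
Here $H$ is regarded as a vector with $H_2=0$. By \eqref{field},
$H\to\mu\mathbf e_1$ in $L^2(\Omega)$. The previous proof also gives
$\|\nabla m\|\to0$.

Reflect $m$ evenly across $\partial\Omega$ and apply \eqref{ST} with
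$\Theta_{ij}=m_i\nabla m_j-m_j\nabla m_i$. It follows that $\nabla m$ is
bounded in $L^6$ on the squares $(j-1,j+1)\times(-1,1)$, uniformly in $j$.
Hence $m\to\mathbf e_1$ locally uniformly. By interpolation,
$\Lambda\to\mu$ in $L^2$, uniformly over these squares. In particular,
$Q_\Lambda(z)=\int_\Omega|\nabla z|^2-\Lambda|z|^2$ is a bounded form on
$H^1(\Omega)$.

Since $-\Delta F_\eta=\Lambda F_\eta$, the functions $F_\eta$ are bounded in
$W^{2,3/2}_{\rm loc}$ and converge locally uniformly to $F$. Fix $R$ large.
By Step 4 of the proof of Proposition~\ref{p:core}, for $|x_1|\ge R$,
\begin{equation}\label{far}
x_1F>0,\qquad C^{-1}\ln|x_1|\le F^2\le C\ln|x_1|,\qquad
|\nabla F|\le C|F|/|x_1| .
\end{equation}
For small $\eta$, $m_2$ has the sign of $x_1$ on $\{|x_1|=R\}$. Replacing
$m_2$ by $\sgn(x_1)|m_2|$ on $\{|x_1|>R\}$ gives a minimizer with the same
$\Lambda$. By Harnack's inequality, $F_\eta$ has no zero in $\{|x_1|\ge R\}$.

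\step{2}{The normalized difference.}
Let $z=\tilde m-m\in H^1(\Omega,\R^3)$. The energy is quadratic and
$2m\cdot z=-|z|^2$, so
\begin{equation}\label{diff}
0=E_\eta(\tilde m)-E_\eta(m)=Q_\Lambda(z)+\kappa\|h(z')\|^2+\eta\|z'\|^2 .
\end{equation}
Choose smooth functions $\chi,\xi$ of $x_1$ with $\chi^2+\xi^2=1$, $\chi=1$
for $|x_1|\le R$, and $\chi=0$ for $|x_1|\ge R+1$. Localizing, and applying
Jacobi's substitution to $\xi z$, we get
\begin{equation}\label{jac}
Q_\Lambda(z)\ge\int_\Omega|\nabla(\chi z)|^2
-(\Lambda\chi^2+\dot\chi^2+\dot\xi^2)|z|^2
+F_\eta^2\Bigl|\nabla\frac{\xi z}{F_\eta}\Bigr|^2 .
\end{equation}
This is an identity for smooth $z$ of bounded support, and the inequality for
$z\in H^1$ follows by lower semicontinuity.

By \eqref{diff} and \eqref{jac}, $z$ cannot vanish identically on
$\{|x_1|<R+1\}$. Let $V_\eta$ be $z$ divided by its $L^2$ norm on this set. By
Ladyzhenskaya's inequality,
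$\int\Lambda|\chi V_\eta|^2\le\frac12\|\nabla(\chi V_\eta)\|^2+C$. So
\eqref{diff} and \eqref{jac} show that $V_\eta$ is bounded in $H^1_{\rm loc}$
and that $\kappa\|h(V_\eta')\|^2\le C$. A subsequence converges weakly to some
$V\ne0$ with $\bar V_2(0)=0$ and $\nabla\cdot(V'\mathbf 1_\Omega)=0$.

We have $(m+\tilde m)\cdot V_\eta=0$. By \eqref{rem}, $\sqrt\kappa\,m_3$ and
$\sqrt\kappa\,\tilde m_3$ tend to $0$ in $H^1$. Therefore
\[
\sqrt\kappa\,V_{1,\eta}\to-FV_2\quad\text{in }L^2_{\rm loc}.
\]
In particular $V_1=0$, and the divergence constraint gives $V_3=0$. By
Lemma~\ref{l:stray} and Fatou's lemma,
$\liminf\kappa\|h(V_\eta')\|^2\ge2[\overline{FV_2}]^2$. Let $\tilde Q$ be the
right side of \eqref{jac} with $(\mu,F)$ in place of $(\Lambda,F_\eta)$.
Passing to the limit in \eqref{diff} yields
\begin{equation}\label{lim}
\tilde Q(V_2)+2[\overline{FV_2}]^2\le0 .
\end{equation}

\step{3}{Non-degeneracy.}
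Integrating by parts against $\frac{\ln t}t$ gives Hardy's inequality
\[
\int_R^\infty\frac{\ln t}{t^2}\,y^2\le C\int_R^\infty\dot y^2\ln t
\qquad\text{if }y(R)=0 .
\]
Apply it to $y=\xi V_2/F$ on horizontal half-lines. With \eqref{far} and
\eqref{lim} we obtain
\[
\int_\Omega|\nabla V_2|^2+\frac{V_2^2}{1+x_1^2}<\infty .
\]
The forms $\tilde Q$ and $Q$ agree on functions of bounded support. Cutting
off at $|x_1|\sim n\to\infty$ therefore gives $\tilde Q(V_2)=Q(V_2)$. By
\eqref{lim} and Lemma~\ref{l:Q}(i), $V_2=a_\pm f+\zeta Y$, and
$\overline{FV_2}$ is constant.

Up to the sign of $\zeta$, we have $\overline{FV_2}=a_\pm f^2+g\zeta$. Since
$f$ is unbounded and $g\zeta$ decays, $a_\pm=0$ and $g\zeta=0$. If $q>q_c$,
then $g>0$, so $\zeta=0$. If $q<q_c$, then $\mu=\mu_q^\sym$ (see the Appendix)
and $\omega(q)<\frac\pi2$, so again $\zeta=0$. This contradicts $V\ne0$.

\step{4}{Conclusion for $q\le2$.}
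Let $q<2$, $q\neq q_c$, and let $\eta$ be small. By Proposition~\ref{p:comp}
and Steps 1--3, each centred minimizer has $F_\eta$ close to $F_q^+$ or to
$F_q^-$, and at most one is close to each of them. The maps $\mathcal S$ and
$\mathcal P$ preserve the set of centred minimizers. On the limit profiles,
$\mathcal S$ exchanges $F_q^+$ and $F_q^-$, while $\mathcal P$ fixes both. By
Proposition~\ref{p:crit}, $F_q^+=F_q^-$ exactly when $q\le q_c$. This proves
(i) and (ii).

For $q_c<q\le2$, neither $F_q^+$ nor $F_q^-$ is even in $x_3$. So
Proposition~\ref{p:comp} gives (iii) in this range.

\step{5}{The case $q>2$.}
Suppose symmetric minimizers exist along a sequence $\eta\downarrow0$. By
\cite[Corollary 1]{DIO}, $E_0$ then has a symmetric minimizer $m$. As in the
proof of Corollary~\ref{c:exp}, $\theta_m\in(0,\pi)$, so $m$ is not constant.
Since $m_3=0$ on $\{x_3=0\}$, the map
$x\mapsto m(\frac{x_1}2,\frac{x_3+1}2)$ belongs to $X_0$. It has the same
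angle as $m$ and half its exchange energy, a contradiction. (This rescaling
reverses the reflection in \cite[Remark 5(iii)]{DIO}.) \qed

\appendix
\section*{Appendix}
\section{Proof of Proposition \ref{p:crit}}
We use the following maximum principle. Let $z\not\equiv0$ be odd, smooth and
bounded, and suppose that $z|_{[0,\infty)}$ attains its minimum at $t_0>0$.
Then
\begin{equation}\label{mp}
Az(t_0)<0 .
\end{equation}
Indeed, $z(t_0)\le0$, $\ddot z(t_0)\ge0$, and
\[
\pi|\partial|z(t_0)=\frac{2z(t_0)}{t_0}+\mathrm{p.v.}\!\int_0^\infty
\bigl(z(t_0)-z(s)\bigr)\Bigl(\frac1{(t_0-s)^2}-\frac1{(t_0+s)^2}\Bigr)ds<0 .
\]

Let $q<\tilde q$. Denote by $(\mu,f)$ and $(\tilde\mu,\tilde f)$ the
corresponding solutions from Proposition~\ref{p:core}(ii), and put $\rho=f^2$,
$\tilde\rho=\tilde f^2$. The quotient $r=f/\tilde f$ is smooth, even and
positive, and
\begin{equation}\label{wr}
\tfrac d{dt}(\tilde f^2\dot r)=(\tilde\mu-\mu)f\tilde f .
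\end{equation}

\step{1}{$\mu$ is non-increasing on $(0,\infty)$.}
Differentiating \eqref{key} gives $A\dot\mu=-\rho\dot\mu-2\mu\dot\rho$. The
odd function $\dot\mu\in H^1$ vanishes at infinity. At a positive maximum in
$(0,\infty)$ the right side would be negative. This contradicts \eqref{mp}
for $-\dot\mu$.

\step{2}{$\rho\le\tilde\rho$.}
By \eqref{asy}, $z=(\rho-\tilde\rho)_+$ has compact support. Following
\cite{BO}, test \eqref{wr} with $(r-1/r)_+$. This gives
\[
0\le\int_{\{r>1\}}\tilde f^2\dot r^2(1+r^{-2})=\int(\mu-\tilde\mu)z
=-\tfrac12\langle K(\rho-\tilde\rho),z\rangle\le-\tfrac12[z]^2 ,
\]
where the last step uses $G\ge0$. Hence $z=0$.

\step{3}{$P(t):=\int_0^t(\tilde\mu-\mu)$ is positive for $t>0$.}
The function $P$ is odd, $P(\infty)>0$, and
$AP=\tilde f\,\partial_t\tilde f-f\dot f$. If the claim fails,
$P|_{[0,\infty)}$ attains its minimum at some $t_0>0$. Since $f\tilde f$ is
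non-decreasing on $(0,\infty)$, \eqref{wr} gives
\[
\tilde f^2\dot r(t_0)=\int_0^{t_0}\bigl(P(t_0)-P\bigr)\,
\partial_t(f\tilde f)\le0 .
\]
Thus $0\le\dot f/f\le\partial_t\tilde f/\tilde f$ at $t_0$. With Step 2 we get
$AP(t_0)\ge0$, which contradicts \eqref{mp}.

\step{4}{$\omega$ is strictly increasing.}
Since $\mu\ge0$ is non-zero and decays, $-\partial_t^2-\mu$ has a positive
ground state $\zeta$ with negative eigenvalue. By Step 1 and symmetric
decreasing rearrangement, $\zeta$ is even and non-increasing on $(0,\infty)$.
So
\[
\int(\tilde\mu-\mu)\zeta^2=-4\int_0^\infty P\zeta\dot\zeta>0 ,
\]
and therefore $\omega(\tilde q)>\omega(q)$.

\step{5}{$\omega$ is continuous.}
The dilation $\nu\mapsto\nu^s=s^2\nu(s\,\cdot)$ maps $\M_q^\sym$ onto
$\M_{sq}^\sym$, and
\[
I(\nu^s)=s^2I(\nu)+(s^3-s^2)\|\nu\|^2+\pi q^2s^2\ln s .
\]
By \eqref{tail}, $I(\nu)\ge\|\nu\|^2-C$, locally uniformly in $q$. So the
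minimizers are locally bounded in $L^2$, and the minimal value of $I$ is
continuous in $q$. Apply \eqref{strict} to $(\mu_{sq}^\sym)^{1/s}$ and let
$s\to1$. This shows that $q\mapsto\mu_q^\sym$ is continuous in $L^2$. Hence
$\omega$ is continuous.

\step{6}{Location of $q_c$.}
The ground state $\zeta$ is smooth, so the inequality
$\|\zeta\|_\infty^2\le\|\zeta\|\|\dot\zeta\|$ is strict. Hence
\[
\int\mu\zeta^2<\pi q\|\zeta\|\|\dot\zeta\|
\le\|\dot\zeta\|^2+\tfrac{\pi^2q^2}4\|\zeta\|^2 ,
\]
and $\omega(1)<\frac\pi2$.

If $\omega(2)\le\frac\pi2$, then $\mu_2^\sym\in\M_2=\{\mu_2\}$. The
corresponding $f$ would be a multiple of $\tanh\frac{\pi t}2$, contrary to
\eqref{asy}. So $\omega(2)>\frac\pi2$, and $1<q_c<2$.

For $q\le q_c$ we have $\mu_q^\sym\in\M_q$. Hence $\mu_q=\mu_q^\sym$, and
$g_q\equiv0$ by uniqueness. Conversely, suppose that $q<2$ and $g_q\equiv0$.
Then the proof of \eqref{strict} uses only \eqref{a}, so $\mu_q$ minimizes $I$
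on $\M_q^\sym$. Thus $\mu_q^\sym=\mu_q$ satisfies \eqref{b}, which means
$q\le q_c$. \qed

\end{document}
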